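# Fragmentation and recombination of $B_c$ mesons up to the kinematical limit in photon–photon and gluon–gluon collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically the hard end of the $B_c$ and $B_c^*$ spectra in high-energy $\gamma\gamma$ and $gg$ collisions. We use the nonrelativistic bound state approximation and all diagrams of order $\alpha^2\alpha_s^2$ and $\alpha_s^4$, at arbitrary fixed angle and quark mass ratio. At a distance $\omega$ from the maximal meson energy, the cross section is the fragmentation prediction times $1+\Lambda^2/\omega^2$, where $\Lambda^2$ is an explicit function growing like $\ln s$. Fragmentation therefore fails near the kinematical limit in both reactions, however high the energy. Adding the new term makes it uniformly accurate at large $p_T$. For a $B_c$ at $90^\circ$, the coefficient of the logarithm is 60 times larger for photons than for gluons, mainly because the meson is charged but colourless.

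---

The $B_c$ mesons consist of two heavy quarks of different flavour. Their production requires the creation of two heavy quark pairs and can be calculated perturbatively up to one bound state constant. They thus offer a rare opportunity to confront the fragmentation picture of high-$p_T$ hadron production with the amplitude it is meant to approximate.

Kołodziej, Leike and Rückl [1,2] made this comparison numerically (see also [3]). In $\gamma\gamma$ collisions at 100 GeV they found that recombination exceeds fragmentation up to the kinematical limit. They also found that $\bar b$ fragmentation reproduces its own subset of diagrams, whereas $c$ fragmentation does not. In $gg$ collisions, fragmentation approached the complete result in the tails of the spectra. Chang, Chen and Oakes [4] then showed that hadronic production requires $p_T\gtrsim30$ GeV, and inferred very large higher-twist coefficients in the photon case. Event generators [5] and next-to-leading order corrections [6] have since become available. To our knowledge, however, the difference between the complete cross section and fragmentation is still known only from numerical integration.

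In this paper we determine this difference analytically in the tail of the spectrum. Our main result is the cross section (4), with $W$ given by (27) and (28). From it we obtain the region of validity of fragmentation as a function of energy, an approximation which remains valid in the tail, and an explanation of the different behaviour of photons and gluons.

We consider the reactions
$$
\gamma(k_1)\gamma(k_2),\quad g(k_1)g(k_2)\ \to\ B_c^{(*)}(P)\,b(p)\,\bar c(q), \tag{1}
$$
which involve 20 and 36 diagrams, respectively. As in [1], the photon diagrams are grouped into subsets (I$_b$) and (I$_c$), with both photons on the $b$ or the $c$ line, and (II), with one photon on each line.

The meson has mass $M=m_b+m_c$. Its constituents $c$ and $\bar b$ carry the momenta $rP$ and $\bar rP$, where $r=m_c/M$ and $\bar r=1-r$. The bound state is formed by the replacement [1]
$$
v(\bar rP)\,\bar u(rP)\to\frac{f}{\sqrt{48}}\,(\not P-M)\,\Pi\otimes\frac{\mathbb 1}{\sqrt3},\qquad \Pi=\gamma_5\ \text{or}\ \not\epsilon , \tag{2}
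$$
with $f$ the decay constant. For a meson at c.m. angle $\theta$ we define
$$
x_1=\sin^2\frac\theta2,\qquad x_2=\cos^2\frac\theta2,\qquad \omega=\frac{\sqrt s}2-P^0=\frac{\sqrt s}2(1-z). \tag{3}
$$

We keep $r$ and $\theta\neq0,\pi$ fixed and expand in
$$\eta=\max\Big\{1-z,\ \frac{M^2}{s(1-z)}\Big\}.$$
The ratio $\omega/M$ is arbitrary. We shall show that
$$
\frac{d\sigma}{dz\,d\cos\theta}={\cal N}\,W\,\big[1+O(\sqrt\eta)\big],\qquad {\cal N}=\frac{4\pi\kappa f^2}{81\,r^2\bar r^2s^2}, \tag{4}
$$
where $\kappa=\alpha^2\alpha_s^2$ for photons and $\kappa=\alpha_s^4/64$ for gluons. Logarithms of $\eta$ are omitted in error estimates.

The two reactions differ only in the charge and colour coefficients of Table 1, which are derived below. There $T_{1,2}$ are the colour matrices of the incoming gluons and $\delta$ is the Kronecker symbol of their colour indices.

| | $\gamma\gamma$ | $gg$ |
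|---|---|---|
| $B$ | $Q_b^2$ | $x_1T_1T_2+x_2T_2T_1$ |
| $C_1$ | $Q_c(Q_b-x_1Q_c)$ | $x_2T_2T_1$ |
| $R_T$ | $x_1Q_b^2$ | $x_1T_1T_2+\frac{9}{8r}\,(x_2^2T_2T_1-x_1^2T_1T_2)$ |
| $R_L$ | $R_T+2x_2B$ | $R_T+2x_2B$ |
| $K_1$ | $Q_bQ_c$ | $-\Big[\frac18+\frac{9(r-x_2)^2}{8r\bar r}\Big]T_2T_1+\frac{3x_1x_2}{16r\bar r}\,\delta$ |

**Table 1.** *Charge and colour coefficients, with $Q_b=-1/3$ and $Q_c=2/3$. A common factor $4/3$ has been removed from the amplitudes.*

The operation $(1\leftrightarrow2)$ interchanges $x_1,T_1$ with $x_2,T_2$ and defines $C_2$ and $K_2$. The operation $(b\leftrightarrow c)$ interchanges the quark masses and charges and reverses the order of the colour matrices. A dot denotes the colour sum, and $|U|^2=U\cdot U$. For photons $U\cdot U'=3UU'$, while for gluons
$$|T_1T_2|^2=\tfrac{16}3,\qquad T_1T_2\cdot T_2T_1=-\tfrac23,\qquad T_1T_2\cdot\delta=4,\qquad |\delta|^2=24.$$

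We calculate with helicity amplitudes in units $\sqrt s=1$. Write $k_1+k_2=\hat P+n$, with $\hat P$ and $n$ lightlike along and opposite to the meson. The spinors of these four vectors are chosen real:
$$
|1\rangle=(1,0),\quad|2\rangle=(0,1),\quad|P\rangle=(\sqrt{x_2},\sqrt{x_1}),\quad|n\rangle=(-\sqrt{x_1},\sqrt{x_2}), \tag{5}
$$
with $\langle uv\rangle=-[uv]=\det(u,v)$. We put $w=\sqrt{x_1x_2}$ and $\ell^+=2n\cdot\ell$, and treat momenta $\ell_\perp$ transverse to the meson as complex numbers. Helicities refer to outgoing particles, and crossing reverses the sign of the square spinor. Overall factors of $i$ are dropped.

By parity it suffices to take the $c$ quark with negative helicity. Let $b_\mp$ be the member of the $b\bar b$ pair with helicity $\mp$. There are two classes: $L$, with $b_-=b$ and meson helicity zero, and $T$, with $b_-=\bar b$ and a transverse $B_c^*$.

The only amplitudes taken from the literature are the massless maximally helicity violating (MHV) ones [7]. The four-quark amplitude and the colour-ordered amplitude for $(b,1^+,2^-,\bar b)$ are
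$$
A_4=-\frac{2\langle c\,b_-\rangle^2}{\langle c\bar c\rangle\langle b_-b_+\rangle}=-\frac{2[\bar c\,b_+]^2}{[c\bar c][b_-b_+]},\qquad
F_{12}\propto\frac{[1b_+]^3[1b_-]}{[b1][12][2\bar b][\bar bb]} . \tag{6}
$$
In $F_{21}$ the labels 1 and 2 are interchanged in the denominator. For $\bar b=\hat P$ and $b=n$ one has $F_{12}=x_1F$ and $F_{21}=x_2F$, with $F_L=2\sqrt{x_1/x_2}$ and $F_T=-2\sqrt{x_2/x_1}$. The Born amplitude for $b\bar b$ production is thus $BF$.

Inserting a boson $k^+$ between neighbours $u,v$ of an amplitude written in angle brackets multiplies it exactly by $E^+_k$. Likewise, inserting $k^-$ in an amplitude written in square brackets gives $E_k^-$, where
$$
E_k^+(u,v)=-\frac{\sqrt2\,\langle uv\rangle}{\langle uk\rangle\langle kv\rangle},\qquad E_k^-(u,v)=\frac{\sqrt2\,[uv]}{[uk][kv]} . \tag{7}
$$

For small $\eta$ the recoiling $b\bar c$ system has a mass much below $\sqrt s$. Let $y=2\hat P\cdot q$ be the momentum fraction of the $\bar c$ in this system, and $\bar y=1-y$. A cut $\eta\ll y_0\ll1$ divides phase space into three regions. For $y<y_0$ the $\bar c$ is soft, and the mass shell condition of the $b$ fixes $q^+=1-z$. For $y_0<y<1-y_0$ both quarks are fast and collinear, $q\simeq yn$ and $p\simeq\bar yn$. For $\bar y<y_0$ the $b$ is soft; this region follows from the first by $(b\leftrightarrow c)$.

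By (2), the matrix element is $\frac43f{\cal A}/(6\sqrt{2r\bar r})$ times the couplings, where ${\cal A}$ is the amplitude for a normalized $\bar bc$ spin state. In the first two regions we write ${\cal A}$ and the $b\bar c$ phase space as
$$
{\cal A}=4\sqrt{\frac{q^+}{r\bar r}}\;{\cal S},\quad d\Phi_2=\frac{d^2q_\perp}{8\pi^2q^+};\qquad\quad
{\cal A}=\frac{4\,{\cal H}(y)}{\sqrt{r\bar ry\bar y}},\quad d\Phi_2=\frac{dy}{8\pi}. \tag{8}
$$
The cross section $d\sigma/dz\,d\cos\theta$ is $1/(64\pi^2)$ times the integral of the averaged squared matrix element over $d\Phi_2$. This gives the factor ${\cal N}$ in (4). The function $W$ is the sum of $\int|{\cal S}|^2d^2q_\perp/\pi$ and $\int|{\cal H}|^2dy/(y\bar y)$ over regions and helicities.

We begin with the soft region, where the quark masses must be kept. The only small denominators are $2k_j\cdot q$, the gluon virtuality $(rP+q)^2\simeq2rP\cdot q$, and the $\bar b$ denominator $(P+q)^2-m_b^2\simeq2P\cdot q$. The third occurs only together with the second. Diagrams without any of them are suppressed by a power of $q$. In all other propagators, $q$ and the masses can be dropped.

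If the $\bar c$ is attached to the incoming boson $j$, the numerator reduces to $\not k_j\not\epsilon_jv(q)$. This contributes only when $j$ has positive helicity, and is then proportional to $|j][jv]$.

If the $\bar c$ comes from the gluon of momentum $rP+q$, the rest of the amplitude is a conserved current. We may therefore replace ${\cal J}^\mu=\bar u(rP)\gamma^\mu v(q)$ by
$$V^\mu={\cal J}^\mu-(rP+q)^\mu\,\frac{n\cdot{\cal J}}{n\cdot(rP+q)} .$$
The leading part of $V$ is proportional to the polarization vector of a real gluon $g^-$ with momentum $k_g=r\hat P$ and gauge vector $n$. We split the adjacent $\bar b$ propagator into its on-shell spin sum and a contact term proportional to $\not n$, and call the contribution of the spin sum ${\cal A}_F$. Altogether,
$$
{\cal A}=\sqrt2\sum_{j=1,2,g}\frac{[jv]}{2k_j\cdot q}\,A^{(j)}+{\cal A}_F . \tag{9}
$$
For $j=1,2$, the coefficient $A^{(j)}$ is the massless five-point amplitude with boson $j$ replaced by a $\bar c$ leg, times $Q_c$ or $T_j$. The coefficient $A^{(g)}$ is the amplitude for producing $b\bar bg$ with $g\parallel\bar b$, with its collinear pole removed.

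For a quark of mass $m$ we use the light-cone spinors
$$
\begin{aligned}
v_+&=|\ell]-\frac{m|n\rangle}{\sqrt{\ell^+}},& v_-&=|\ell\rangle+\frac{m|n]}{\sqrt{\ell^+}},\\
\bar u_-&=\langle\ell|+\frac{m[n|}{\sqrt{\ell^+}},& \bar u_+&=[\ell|-\frac{m\langle n|}{\sqrt{\ell^+}} .
\end{aligned}\tag{10}
$$
Here $|\ell\rangle=(\ell^+|P\rangle+\ell_\perp|n\rangle)/\sqrt{\ell^+}$, the spinor $|\ell]$ contains $\ell_\perp^*$ instead, and $\bar v_\pm$ is $\bar u_\mp$ with $m\to-m$. Collecting the helicities $(+,-)$ of the $\bar c$ in a two-component vector, one finds
$$
\frac{[jv]}{2k_j\cdot q}=-\sqrt{\frac{q^+}{k_j^+}}\;\psi_j,\qquad \psi_j=\frac{(q_\perp^*-a_j,\ m_c)}{|q_\perp-a_j|^2+m_c^2}, \tag{11}
$$
with $a_1=-2\omega\tan\frac\theta2$, $a_2=2\omega\cot\frac\theta2$ and $a_g=0$. The plus components are $k_1^+=x_2$, $k_2^+=x_1$ and $k_g^+=r$.

Consider first the helicities $(1^+,2^-)$. In $A^{(1)}$, a photon 2 supplies the factor
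$$Q_cE_2^-(c,1)+Q_bE_2^-(b,\bar b)=\frac{\sqrt2}{w}\,(Q_b-x_1Q_c).$$
A gluon does not couple to the collinear colourless pair $\bar bc$, and supplies $T_2E_2^-(b,1)=\sqrt2\,x_2T_2/w$. With the second form of $A_4$, this gives the coefficient $C_1$ of Table 1 and
$$
A^{(1)}_L=\frac{2\sqrt2\,\bar r\sqrt{x_1}}{w\sqrt{r\bar r}}\,C_1,\qquad A^{(1)}_T=-\frac{2\sqrt2\,x_2}{w\sqrt{r\bar rx_1}}\,C_1 . \tag{12}
$$

To obtain $A^{(g)}$, write $E_g^-(u,v)=\varphi_u-\varphi_v$ with $\varphi_u=\sqrt2[un]/([ug][gn])$. Then $\varphi_b=0$, $\varphi_1=-\sqrt2x_2/(rw)$ and $\varphi_2=\sqrt2x_1/(rw)$. We insert $g$ in all positions, multiply on the right by its colour matrix, and use $T^eUT^e=\frac12{\rm Tr}\,U-\frac16U$. The result is
$$
F_{12}\Big[T_1T_2\big(\tfrac98\varphi_2-\varphi_{\bar b}\big)-\tfrac3{16}\delta\,\varphi_1\Big]+F_{21}\Big[T_2T_1\big(\tfrac98\varphi_1-\varphi_{\bar b}\big)-\tfrac3{16}\delta\,\varphi_2\Big]. \tag{13}
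$$
For photons only the $\varphi_{\bar b}$ terms occur, with coefficient $Q_b^2$.

The collinear limit is approached at zero total transverse momentum by setting $|g]=\sqrt r\,(|P]+t|n]/r)$ and $|\bar b]=\sqrt{\bar r}\,(|P]-t|n]/\bar r)$. Then $\varphi_{\bar b}=-\sqrt2\,\bar r/t$, and (6) gives to first order in $t$
$$F_{12}=\bar r^{\pm1/2}x_1F\Big[1-\frac{t\,(x_1+\nu x_2)}{\bar rw}\Big],\qquad F_{21}=\bar r^{\pm1/2}x_2F\Big[1-\frac{t\,(\nu-1)x_2}{\bar rw}\Big].$$
The upper sign and $\nu=3$ apply to $L$, the lower sign and $\nu=1$ to $T$. The $1/t$ term of (13) is the contribution of the on-shell spin sum, which we have separated. The $\delta$ terms cancel, and the finite part yields the coefficients $R_{L,T}$ of Table 1:
$$
A^{(g)}_{L,T}=-\frac{\sqrt2}{w}\,\bar r^{\pm1/2}F_{L,T}\,R_{L,T}. \tag{14}
$$

The remaining term of (9) is
$$
{\cal A}_F=-BF\,\frac{\bar v_\lambda\not V\,v_{\lambda'}(\bar rP)}{r\,(\Omega/q^+)^2},\qquad\Omega=|q_\perp|^2+m_c^2 . \tag{15}
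$$
The spinor $\bar v_\lambda$ has mass $m_b$, plus component 1 and transverse momentum $q_\perp$. One takes $F=F_L$ for $\lambda=+$ and $F=F_T$ for $\lambda=-$.

The transverse part of this vertex is small, so the component of $V$ along $n$ must be kept. Define $\not e_-=|P\rangle[n|+|n]\langle P|$ and $\not e_+=|n\rangle[P|+|P]\langle n|$. For the helicities of $(c,\bar c)$ indicated, (10) gives
$$
\not V=2\sqrt{\frac r{q^+}}\times
\begin{cases}
q_\perp^*\not e_--(\Omega+m_c^2)\not n/r&(-,+)\\
m_c\,(\not e_-+q_\perp\not n/r)&(-,-)\\
q_\perp\not e_+-(\Omega+m_c^2)\not n/r&(+,-)\\
-m_c\,(\not e_++q_\perp^*\not n/r)&(+,+).
\end{cases}\tag{16}
$$
In units of $\sqrt{\bar r}$, the nonzero vertices are
$$\bar v_\pm\not n\,v_\pm=1,\quad \bar v_+\not e_-v_+=-q_\perp,\quad \bar v_-\not e_+v_-=-q_\perp^*,\quad \bar v_-\not e_-v_+=-\bar v_+\not e_+v_-=m_c .$$

With these spinors, (2) projects on $(c^-\bar b^+\mp c^+\bar b^-)/\sqrt2$ for the $B_c$ and the longitudinal $B_c^*$, respectively. For a recoiling $b^-$, the second component arises only from the spin flip in (15). We omit the factor $1/\sqrt2$, since the parity image with $b^+$ compensates it. For all meson states, (15) is then proportional to
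$$
\chi=\frac{(\beta_1\Omega+\beta_2m_c^2,\ -\beta_2m_cq_\perp)}{\Omega^2},\qquad
(\beta_1,\beta_2)=\begin{cases}(1+r,\ 1)&B_c\\(1+r,\ 1-2r)&\text{longitudinal }B_c^*\\(\bar r,\ \bar r)&\text{transverse }B_c^* .\end{cases}\tag{17}
$$

For the helicities $(1^+,2^+)$ the Born amplitude vanishes and the whole massless amplitude is MHV. It equals the first form of $A_4$ times
$$\prod_{k=1,2}\big[Q_cE_k^+(c,\bar c)+Q_bE_k^+(b,\bar b)\big]\qquad\text{or}\qquad\frac{2\langle b\bar c\rangle\,T_1T_2}{\langle b1\rangle\langle12\rangle\langle2\bar c\rangle}+(1\leftrightarrow2)$$
for photons or gluons. Its poles in $\langle qj\rangle$ give the three coefficients $A^{(j)}$ directly. It vanishes in class $T$ because $\langle c\bar b\rangle=0$. For $(1^-,2^-)$ all terms of (9) vanish.

The soft amplitudes are therefore
$$
\begin{aligned}
{\cal S}_L^{++}&=\frac r{x_1x_2}\big[C_1\psi_1+C_2\psi_2-B\psi_g\big],\\
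{\cal S}_L^{+-}&=-\frac{\bar r}{x_2}\Big[C_1\psi_1-R_L\psi_g+\frac{x_2a_1}rB\chi\Big],\\
{\cal S}_T^{+-}&=\frac1{x_1}\Big[C_1\psi_1-R_T\psi_g+\frac{x_2a_1}rB\chi\Big].
\end{aligned}\tag{18}
$$
The contributions of $(1^-,2^+)$ follow by $(1\leftrightarrow2)$.

We turn to the collinear region, where the masses can be neglected. For equal helicities, the MHV amplitude and its conjugate give
$$
{\cal H}_L^{++}=\frac{r\bar y}{x_1x_2}(C_1+C_2-B),\qquad{\cal H}_L^{--}=\frac{\bar ry}{x_1x_2}(C_1+C_2-B),\qquad{\cal H}_T^{\pm\pm}=0. \tag{19}
$$

For opposite helicities we reconstruct the amplitude from its poles in $y$, in the spirit of on-shell recursion [8]. Without the spinor factor $\sqrt{y\bar y}$, the amplitude is a rational function of $y$. In Feynman gauge, every diagram contains a chain of $N\ge1$ gluon propagators between the quark lines. Their denominators are linear in $y$, and they are joined by $N-1$ vertices which are at most linear in $y$. The quark propagators stay bounded as $y\to\infty$. Hence ${\cal H}/(y\bar y)$ vanishes at infinity for generic $\theta$; special angles follow by continuity.

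The poles lie at $y=0$, $y=1$ and the zeros of $G_j=-(r\hat P+q-k_j)^2$, where
$$G_1=\bar ry\,x_2+r\bar y\,x_1,\qquad G_2=\bar ry\,x_1+r\bar y\,x_2 .$$
They are simple. A double pole at $y=0$ could arise only from the fragmentation diagram, whose numerator contains $\hat{\not P}\gamma^\mu v(\hat P)=2\hat P^\mu v(\hat P)$ at $y=0$. This vanishes on contraction with $\bar u(\hat P)\gamma_\mu$. The same argument applies at $y=1$. Consequently,
$$
{\cal H}^{+-}=\bar y\,h_0+y\,h_1+y\bar y\,\Gamma,\qquad\Gamma=\frac{\rho_1}{G_1}+\frac{\rho_2}{G_2}. \tag{20}
$$
The value $h_0$ is read off from (18) at large $q_\perp$. The value $h_1$ follows from charge conjugation and flavour exchange, combined with parity in class $L$:
$$
h_0^L=\frac{\bar r}{x_2}(R_L-C_1),\quad h_1^L=h_0^L\Big|_{b\leftrightarrow c,\;1\leftrightarrow2};\qquad h_0^T=\frac{C_1-R_T}{x_1},\quad h_1^T=h_0^T\Big|_{b\leftrightarrow c}. \tag{21}
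$$

For the residues $\rho_j$, take first the abelian diagrams with one boson on each quark line. A line $\langle u|\cdots|v]$ with a boson $k^+$ and total outgoing momentum $\ell$ carries the current $\sqrt2\langle u|\gamma^\mu\!\not\ell\,|u\rangle/(\langle uk\rangle\langle kv\rangle)$. We contract it with the conjugate current of the other line. For $1^+$ on the $c$ line and on the $b$ line, respectively, this gives
$$
\mp\frac{4\langle c|\ell|b_+]^2}{\ell^2\langle c1\rangle\langle1\bar c\rangle[b2][2\bar b]},\qquad\mp\frac{4\langle b_-|\ell|\bar c]^2}{\ell^2\langle b1\rangle\langle1\bar b\rangle[c2][2\bar c]}, \tag{22}
$$
with the upper sign for $L$. The corresponding terms in ${\cal H}$ are
$$L:\ -\frac{r\bar r(y-x_1)^2}{x_1x_2G_1},\ \ -\frac{y\bar y(r-x_1)^2}{x_1x_2G_2};\qquad\quad T:\ \frac{r\bar y}{G_1},\ \ \frac{\bar ry}{G_2}.$$
Their values at $y=0$ and $y=1$ also fix the sign of $h_1$ in (21).

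At $G_1=0$ the amplitude factorizes into two on-shell Compton amplitudes. Each is the abelian amplitude times a weighted colour factor, as in the Born amplitude $BF$. The product of the two colour factors is
$$\Big[\Big(1-\frac{x_1}{\bar r}\Big)T_2T^e+\frac{x_1}{\bar r}T^eT_2\Big]\Big[\frac{x_2}rT_1T^e+\Big(1-\frac{x_2}r\Big)T^eT_1\Big]=\frac43K_1 .$$
Evaluating the numerators at the poles, we obtain
$$
\rho_1^L=K_1,\quad\rho_2^L=-\frac{(r-x_1)^2}{x_1x_2}K_2;\qquad\rho_1^T=\frac{r-x_2}{x_1}K_1,\quad\rho_2^T=\frac{x_1-r}{x_1}K_2 . \tag{23}
$$

It remains to integrate. The amplitude (20) contributes $-(|h_0|^2+|h_1|^2)\ln y_0+I$ to $W$, where
$$
I=-|h_0-h_1|^2+\int_0^1dy\,\Big[2(\bar yh_0+yh_1)\cdot\Gamma+y\bar y\,|\Gamma|^2\Big]. \tag{24}
$$
This integral is elementary, since $G_1$ and $G_2$ are linear and positive on $[0,1]$.

The soft region is $|q_\perp|^2<y_0q^+$. Let $\Omega_j$ be the denominator of $\psi_j$. Then
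$$
{\rm Re}\,\psi_i^\dagger\psi_j=\frac{\Omega_i+\Omega_j-(a_i-a_j)^2}{2\,\Omega_i\Omega_j},\qquad
{\rm Re}\,\psi_j^\dagger\chi=\frac{\beta_1({\rm Re}\,q_\perp-a_j)}{\Omega\,\Omega_j}-\frac{\beta_2m_c^2a_j}{\Omega^2\Omega_j}.
$$
With one Feynman parameter, all integrals reduce to
$$
J(\xi)=\int_0^1\frac{2\xi^2\,dt}{1+4t(1-t)\xi^2}=\frac{2\xi\,{\rm arsinh}\,\xi}{\sqrt{1+\xi^2}},\qquad\tilde J(\xi)=\frac\xi2J'(\xi)=\frac{\xi^2+J/2}{1+\xi^2}. \tag{25}
$$
Setting $\xi_j=|a_j|/(2m_c)$, we find
$$
\begin{aligned}
\int\frac{d^2q_\perp}\pi\,{\rm Re}\,\psi_i^\dagger\psi_j&=\ln\frac{y_0q^+}{m_c^2}-J\Big(\frac{|a_i-a_j|}{2m_c}\Big),\\
\int\frac{d^2q_\perp}\pi\,{\rm Re}\,\psi_1^\dagger\chi&=-\frac{\beta_1J(\xi_1)+\beta_2\tilde J(\xi_1)}{a_1},\\
\int\frac{d^2q_\perp}\pi\,\chi^\dagger\chi&=\frac{\beta_1^2+\beta_1\beta_2+\frac12\beta_2^2}{m_c^2},
\end{aligned}\tag{26}
$$
while $\psi_g^\dagger\chi$ integrates to zero.

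The cut $y_0$ cancels in the sum of the regions. Restoring dimensions, we put $L_{c,b}=\ln(2\omega\sqrt s/m_{c,b}^2)$ and define, for $X=L,T$,
$$
\begin{aligned}
\Phi_0={}&|C_1+C_2-B|^2(L_c-1)+2C_1\!\cdot\!B\,J(\xi_1)+2C_2\!\cdot\!B\,J(\xi_2)-2C_1\!\cdot\!C_2\,J(\xi_1+\xi_2),\\[4pt]
\Phi_X={}&|C_1-R_X|^2L_c+2C_1\!\cdot\!R_X\,J(\xi_1)-\frac{2x_2}r\,C_1\!\cdot\!B\,\big[\beta_1J(\xi_1)+\beta_2\tilde J(\xi_1)\big]\\
&+\Big(\frac{2x_2\xi_1}r\Big)^2|B|^2\big(\beta_1^2+\beta_1\beta_2+\tfrac12\beta_2^2\big).
\end{aligned}\tag{27}
$$
The final result is
$$
\boxed{\begin{aligned}
W_L&=\Big[\frac{r^2\Phi_0}{x_1^2x_2^2}+(b\leftrightarrow c)\Big]+\Big\{I_L+\Big[\frac{\bar r^2\Phi_L}{x_2^2}+(b\leftrightarrow c)\Big]+(1\leftrightarrow2)\Big\},\\
W_T&=2\,\Big\{I_T+\Big[\frac{\Phi_T}{x_1^2}+(b\leftrightarrow c)\Big]+(1\leftrightarrow2)\Big\}.
\end{aligned}}\tag{28}
$$
Each interchange acts on all preceding terms within its brackets. For the $B_c$ one has $W=W_L$, and for the $B_c^*$ one has $W=W_L+W_T$, with $\beta_{1,2}$ taken from (17).

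The accuracy of (28) follows from the expansions made. In the soft regions, each term of (18) has relative corrections $O(y_0+\eta)$. In the collinear region, the expansion parameters are the opening angle of the $b\bar c$ pair and the ratios of quark mass to quark energy. Both are at most $O(\sqrt{\eta/y_0})$. Terms linear in the angle vanish on azimuthal averaging, and terms linear in a mass flip a helicity and enter squared. The total relative error is thus $O(y_0+\eta/y_0)$, and the choice $y_0=\sqrt\eta$ gives (4).

The amplitudes can be checked against known results for exclusive reactions, by projecting the recoiling pair on a second meson of helicity zero. With $G=G_1+G_2$, eqs. (20), (21) and (23) give for photons
$$
{\cal H}_L^{+-}+(1\leftrightarrow2)=\frac{(Q_c-Q_b)^2(1-G)}{x_1x_2}+Q_bQ_c\,\frac{G\,(r\bar r+y\bar y)}{G_1G_2}+2(Q_b^2-Q_c^2)(\bar r-y). \tag{29}
$$
Up to a common factor, (19) and (29) yield the Brodsky–Lepage amplitudes for $\gamma\gamma\to M\bar M$ [9]. For gluons, the colour singlet projection $T_1T_2,\,T_2T_1\to1$, $\delta\to6$ gives
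$$
{\cal H}_L^{+-}+(1\leftrightarrow2)\to\frac{(r\bar r+y\bar y)\,(G-\frac98\cos^2\theta)}{G_1G_2}, \tag{30}
$$
in agreement with eq. (3.15) of [10]. Both identities are verified by comparing the values at $y=0,1$ and the residues at $G_j=0$. The colour octet part, which has no exclusive counterpart, is tested by the cancellation of all $1/r$ and $1/\bar r$ poles in (20).

We now compare with the factorized description
$$
\frac{d\sigma_F}{dz\,d\cos\theta}=\frac{d\sigma_{b\bar b}}{d\cos\theta}\,D_{\bar b}(z)+(b\leftrightarrow c),\qquad\frac{d\sigma_{b\bar b}}{d\cos\theta}=\frac{\pi\kappa|B|^2}{\alpha_s^2\,s}\Big(\frac{x_1}{x_2}+\frac{x_2}{x_1}\Big). \tag{31}
$$
This is the limit of the complete cross section for $s\to\infty$ at fixed $z<1$ and $\theta$ [11]. For $z\to1$, the fragmentation functions of [11] behave as
$$
D_{\bar b}(z)\simeq\frac{2\alpha_s^2f^2(1-z)^2}{81\,r^4m_c^2}\times\begin{cases}5+6r+2r^2&B_c\\15-2r+2r^2&B_c^* .\end{cases}\tag{32}
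$$
Let $W_F\propto\omega^2$ be the part of (28) that comes from the last line of (27). Inserting (17), one finds that ${\cal N}W_F$ reproduces (31) with (32) for both spins, including the normalization. This checks the mass-dependent amplitudes.

The remainder $W-W_F$ describes recombination and its interference with fragmentation. It leads to the improved approximation
$$
\frac{d\sigma}{dz\,d\cos\theta}\simeq\frac{d\sigma_F}{dz\,d\cos\theta}+{\cal N}\,(W-W_F). \tag{33}
$$
For any fixed $z_0>0$ and $\omega_0>0$, the relative error of (33) tends to zero uniformly in $z_0\le z\le1-2\omega_0/\sqrt s$ as $s\to\infty$. To see this, fix a small $\epsilon$. For $1-z\ge\epsilon$, eq. (31) becomes exact and the added term is of relative order $M^2/s$, up to a logarithm. For $1-z<\epsilon$, eq. (4) bounds the error by $O(\sqrt\epsilon)$ at large $s$. Since $\epsilon$ is arbitrary, the statement follows. Fragmentation alone does not have this property, because at $\omega=\omega_0$ it falls short by a factor growing like $\ln s$.

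For illustration we take $m_b=4.8$ GeV and $m_c=1.5$ GeV, as in [1], and $\theta=90^\circ$. Then $G_1=G_2=G/2$. With $d=1-2r$ and $l=\ln(\bar r/r)/d$, the integrals needed in (24) are
$$\int_0^1\frac{y\,dy}G=\frac{1-rl}d,\qquad\int_0^1\frac{\bar y\,dy}G=\frac{\bar rl-1}d,\qquad\int_0^1\frac{y\bar y\,dy}{G^2}=\frac{l-2}{d^2}.$$
We write the result as
$$
\frac{d\sigma}{d\sigma_F}\simeq\frac W{W_F}=1+\frac{\Lambda^2}{\omega^2},\qquad\Lambda^2=\Lambda_0^2\ln\frac{\sqrt s}M+(\text{terms independent of }s). \tag{34}
$$
The function $\Lambda^2$ is given in Table 2. All numbers below are evaluations of the analytic formulae; no Monte Carlo integration has been performed.

| | $L_c$ | $L_b$ | $1$ | $J(2\xi)$ | $J(\xi)$ | $\tilde J(\xi)$ | $J(2\xi')$ | $J(\xi')$ | $\tilde J(\xi')$ |
|---|---|---|---|---|---|---|---|---|---|
| $\gamma\gamma\to B_c$ | 1.75 | 6.43 | −8.37 | −0.24 | 0.22 | 0.64 | −0.95 | −3.07 | 0.05 |
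| $\gamma\gamma\to B_c^*$ | 1.99 | 4.10 | −3.77 | −0.11 | 0.62 | 0.91 | −0.43 | −1.79 | 0.17 |
| $gg\to B_c$ | 0.132 | 0.004 | −0.246 | 0.001 | 0.066 | −0.082 | 0.011 | 0.158 | −0.002 |
| $gg\to B_c^*$ | 0.202 | 0.007 | −0.364 | 0.0005 | 0.107 | −0.115 | 0.005 | 0.110 | −0.009 |

**Table 2.** *$\Lambda^2$ in GeV$^2$ at $90^\circ$ is the sum of the entries in a row, each multiplied by its column heading. Here $\xi=\omega/m_c$ and $\xi'=\omega/m_b$. The sum of the first two entries is $\Lambda_0^2$.*

In photon–photon collisions, $\Lambda_0^2=8.2$ GeV$^2$ for the $B_c$ and $6.1$ GeV$^2$ for the $B_c^*$. Recombination dominates for $\omega<\Lambda$, which at $\sqrt s=1$ TeV means $\omega\lesssim6$ GeV. The dominance at the kinematical limit observed in [1] thus persists at arbitrarily high energy. Asymptotically, however, it is confined to a window whose width grows only like $\sqrt{\ln s}$.

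The subsets of diagrams can be separated by their charges. For the $B_c$, subset (I$_b$) compared with $\bar b$ fragmentation has $\Lambda_0^2=0.17$ GeV$^2$. Subset (I$_c$) compared with $c$ fragmentation has $\Lambda_0^2=68$ GeV$^2$. In the tail, this accounts for the contrast found in [1,2] and gives the large coefficient anticipated in [4].

It would be misleading to identify recombination with subset (II) here. The squares of (II), (I$_c$) and (I$_b$) supply only 18%, 20% and 2% of the coefficient of $\ln s$. The other 60% is interference.

In gluon–gluon collisions, $\Lambda_0^2=0.136$ GeV$^2$ for the $B_c$ and $0.209$ GeV$^2$ for the $B_c^*$. These values are smaller than for photons by factors of 60 and 29. The agreement in the tails found in [1] therefore does not extend to the very end of the spectrum, but the window is narrow. At 1 TeV it is $\omega\lesssim0.8$ GeV for the $B_c$ and $\omega\lesssim1.0$ GeV for the $B_c^*$.

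The main reason for the difference is visible in (19). For photons,
$$C_1+C_2-B=-(Q_c-Q_b)^2,$$
so equal helicities couple to the total charge of the meson. This term supplies 83% of $\Lambda_0^2$ for the $B_c$. It enters the cross section with $(Q_c-Q_b)^4=1$, against $Q_b^4=1/81$ for $\bar b$ fragmentation. For gluons the same combination vanishes identically, because the meson carries no colour.

At the energy $\sqrt s=100$ GeV studied in [1], eq. (33) is only an estimate. For a $B_c$ at $90^\circ$ and $z=0.9$, it gives $d\sigma/d\sigma_F\approx5$ for photons and $1.2$ for gluons, in line with the pattern observed there.

The end of the $p_T$ spectrum is governed by the same functions. With $\Delta=\sqrt s/2-p_T$ one has $\Delta\simeq\omega+\frac14\sqrt s\cos^2\theta$, so only angles near $90^\circ$ contribute. For $s\to\infty$ at fixed $\Delta$,
$$
\frac{d\sigma}{dp_T}\simeq\frac{4{\cal N}}{s^{3/4}}\int_0^\Delta\frac{d\omega}{\sqrt{\Delta-\omega}}\;W\big|_{\theta=90^\circ}. \tag{35}
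$$
The threshold interval $\omega\lesssim M^2/\sqrt s$, where (4) does not apply, shrinks to zero. It is harmless, since the masses keep $y$ away from 0 and 1 there. To logarithmic accuracy, (35) exceeds fragmentation by the factor $1+\frac{15}8\Lambda_0^2\ln(\sqrt s/M)/\Delta^2$.

Several ingredients of this calculation have precedents. Berger and Brodsky [12] pointed out that a higher-twist term can overtake a leading term vanishing like $(1-z)^2$. Direct production of light mesons was studied by Baier and Grozin and by Bagger and Gunion [13], and for isolated mesons, including two-photon collisions, by Hyer [14]. The amplitude $A^{(1)}$ is of the type used in heavy quark recombination [15]. The factorization of massless soft quark emission is discussed in [16], and a general framework for power corrections in quarkonium production is given in [17]. What we have added is the massive soft amplitude (18), with its interference between fragmentation and recombination, the collinear amplitude for a coloured recoil, and their combination into the inclusive cross section (28).

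Two limitations should be kept in mind. First, the result is of lowest order, like that of [1]. Sudakov logarithms and, for $\omega\lesssim1$ GeV, hadronization will modify the measured spectrum. Second, we have not determined the power correction at moderate $z$, which matters for realistic gluon luminosities. Eq. (33) therefore does not replace the complete calculation in hadron collisions at $p_T$ of a few times $M$. In the tail of the partonic spectrum it gives the asymptotic form that any such calculation must approach.

**References**

[1] K. Kołodziej, A. Leike, R. Rückl, hep-ph/9511410.

[2] K. Kołodziej, A. Leike, R. Rückl, Phys. Lett. B348 (1995) 219; B355 (1995) 337.

[3] A.V. Berezhnoy, A.K. Likhoded, M.V. Shevlyagin, Phys. Lett. B342 (1995) 351; A.V. Berezhnoy, A.K. Likhoded, O.P. Yushchenko, hep-ph/9504302.

[4] C.-H. Chang, Y.-Q. Chen, R.J. Oakes, Phys. Rev. D54 (1996) 4344, hep-ph/9602411.

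[5] C.-H. Chang, C. Driouichi, P. Eerola, X.-G. Wu, Comput. Phys. Commun. 159 (2004) 192. For recent work on hadronic production see H.-T. Li, X.-C. Zheng, X.-G. Wu, J. Yan, arXiv:2611.24368.

[6] X.-C. Zheng, C.-H. Chang, T.-F. Feng, X.-G. Wu, Phys. Rev. D100 (2019) 034004; H. Yang, Z.-Q. Chen, C.-F. Qiao, arXiv:2203.14204.

[7] M.L. Mangano, S.J. Parke, Phys. Rep. 200 (1991) 301.

[8] R. Britto, F. Cachazo, B. Feng, E. Witten, Phys. Rev. Lett. 94 (2005) 181602.

[9] S.J. Brodsky, G.P. Lepage, Phys. Rev. D24 (1981) 1808; reproduced in eqs. (3.2)–(3.5) of [10].

[10] L.A. Harland-Lang, V.A. Khoze, M.G. Ryskin, W.J. Stirling, arXiv:1105.1626.

[11] C.-H. Chang, Y.-Q. Chen, Phys. Rev. D46 (1992) 3845; E. Braaten, K. Cheung, T.C. Yuan, Phys. Rev. D48 (1993) R5049, hep-ph/9305206, eqs. (1), (9) and (12), with $|R(0)|^2=\pi Mf^2/3$.

[12] E.L. Berger, S.J. Brodsky, Phys. Rev. Lett. 42 (1979) 940; E.L. Berger, Z. Phys. C4 (1980) 289.

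[13] V.N. Baier, A.G. Grozin, Phys. Lett. B96 (1980) 181; J.A. Bagger, J.F. Gunion, Phys. Rev. D25 (1982) 2287.

[14] T. Hyer, SLAC-PUB-6359 (1993).

[15] E. Braaten, Y. Jia, T. Mehen, Phys. Rev. D66 (2002) 034003.

[16] M. van Beekveld, W. Beenakker, E. Laenen, C.D. White, JHEP 03 (2020) 106.

[17] Z.-B. Kang, Y.-Q. Ma, J.-W. Qiu, G. Sterman, arXiv:1401.0923.
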